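\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\newtheorem{definition}{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ch}{ch}

\title[Zariski dense representations in quaternionic space]{Zariski dense representations of a complex hyperbolic lattice in quaternionic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we construct representations of the fundamental group of a compact complex hyperbolic surface in $Sp(n,1)$ that are Zariski dense and have non-zero characteristic number. This answers a question of Garc\'ia-Prada and Toledo \cite{GT}. For large $n$ we obtain faithful examples, and families whose dimension grows quadratically with $n$, in contrast with the rigidity of totally geodesic representations \cite{GT,KKP,Kl}. The same construction gives a compact Legendrian surface, not totally geodesic, in the twistor space of a closed quaternionic hyperbolic manifold.

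We use the notation of \cite{GT}. Let $\Gamma\subset SU(2,1)$ be a torsion-free co-compact lattice and $X=\Gamma\backslash B^2$. Let $\omega$ be the Chern form of the tautological line bundle of the ball, and put $v(X)=\int_X\omega^2=K_X^2/9$. Let $\alpha$ be the invariant four-form on $H^n_\HH$, $n\ge 2$, that restricts to $\omega^2$ on totally geodesic complex balls. A representation $\rho:\Gamma\to Sp(n,1)$ has the characteristic number
$$
c(\rho)=\int_X f^*\alpha ,
$$
where $f:B^2\to H^n_\HH$ is any smooth equivariant map. The same formula defines $c(\rho)$ for the fundamental group of any compact complex surface. Theorem 1 of \cite{GT} is the Milnor--Wood inequality
\begin{equation}
\label{eq-mw}
|c(\rho)|\le v(X),
\end{equation}
with equality only for totally geodesic representations. The examples with $0<c(\rho)<v(X)$ given there all preserve a complex ball in $H^n_\HH$, and the authors ask whether there are examples that do not. We prove:

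\begin{theorem}
\label{thm-main}
There is a torsion-free co-compact lattice $\Gamma\subset SU(2,1)$ with the following properties. Let $n=2$, or let $n=3a+2b-1$ with integers $a\ge 2b\ge 2$ (this includes all $n\ge 21$).
\begin{enumerate}
\item There is a Zariski dense representation $\rho:\Gamma\to Sp(n,1)$ with
$$c(\rho)=\tfrac{4}{33}\,v(X).$$
\item For $n=3a+2b-1$ there is a family of pairwise non-conjugate such representations, parametrized by a manifold of dimension $4ab-4b^2-2b$.
\item For $n\ge 24$ there is a faithful representation as in (1).
\end{enumerate}
\end{theorem}

A Zariski dense subgroup preserves no proper totally geodesic subspace of $H^n_\HH$, of any type or dimension. When $a=2b$, the dimension in (2) is $(n+1)(n-3)/16$. The group $\Gamma$ has finite index in the Deligne--Mostow lattice with weights $\frac1{20}(9,9,10,6,6)$.

Let $D^n\subset\CC P^{2n+1}$ be the twistor space of $H^n_\HH$, with its horizontal holomorphic contact distribution. A Zariski dense representation of the fundamental group of a compact K\"ahler manifold in $Sp(n,1)$ has an equivariant harmonic map \cite{Co}. If this map has rank greater than two, it lifts to an equivariant horizontal holomorphic map to $D^n$ \cite[Theorem 6.1]{CT}. Since $c(\rho)\ne0$ forces rank four, and surface groups have no cohomology in degree four, we get:

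\begin{corollary}
For each representation in Theorem~\ref{thm-main} there is an equivariant horizontal holomorphic map $B^2\to D^n$ that is generically an immersion and whose image lies in no hyperplane of $\CC P^{2n+1}$. None of these representations factors, even virtually, through a surface group.
\end{corollary}

The representations of Theorem~\ref{thm-main} do not have discrete image. If we do not ask that the surface be a ball quotient, we can put the image in a lattice:

\begin{theorem}
\label{thm-discrete}
There are a torsion-free co-compact lattice $\Delta\subset Sp(2,1)$, a smooth projective surface $S$, and a horizontal holomorphic map $F:S\to\Delta\backslash D^2$, generically an immersion, such that the image of $\pi_1(S)$ in $\Delta$ is Zariski dense in $Sp(2,1)$.
\end{theorem}

Thus the twistor maps of Carlson and Toledo need not come from complex hyperbolic submanifolds, even when the target is compact. We know of no earlier example of a compact K\"ahler manifold with a Zariski dense representation in $Sp(n,1)$ whose harmonic map has rank greater than two.

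\begin{question}
Can $S$ in Theorem~\ref{thm-discrete} be a ball quotient? Is there an analogue of Theorem~\ref{thm-main} for lattices in $SU(m,1)$, $m\ge3$? We leave both open. We also say nothing about the conjecture on lattices in $Sp(1,1)$ stated in \cite{GT}.
\end{question}

The examples in \cite{GT} come from the maps between ball quotients of \cite{To}. Galois conjugates of non-arithmetic Deligne--Mostow lattices give further examples that preserve a complex ball, and their invariants are computed in \cite{KM,Mc}. See also \cite{FPU} for representations of these lattices in $PGL(3,\CC)$. Our method is to turn suitable triples of matrices into representations of a braid group. This step is a self-dual form of the Long--Moody construction and of Katz's middle convolution \cite{Lo,Ka,HN}, and the results are modules over the Hecke algebras of Etingof, Gan and Oblomkov \cite{EGO}. We compute $c(\rho)$ up to a congruence by a Chern class formula of the kind used in \cite{KrM}, and then determine it from \eqref{eq-mw}. Triples of large rank are obtained by deforming direct sums, following the method used for surface groups in \cite{Go,GM,KP}.

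\section{Admissible Triples and the Braid Group}

Let $V$ be a right quaternionic vector space with a Hermitian form $h$, linear in the second argument, which is either positive definite or of signature $(n,1)$. In the second case $H^n_\HH$ is the set of negative lines in $V$. Right multiplication by $i$ makes $V$ a complex vector space. Eigenvalues, traces and determinants of endomorphisms refer to this structure. We fix $p=5$ or $p=6$ and put
$$\kappa=2\cos(2\pi/p).$$

\begin{definition}
\label{def-admissible}
Let $g_1,g_2,g_3\in Sp(V)$ have finite order, and put $V_i=(1-g_i)V$ and $g=g_1g_2g_3$. The triple is {\em admissible} if
\begin{enumerate}
\item $V=V_1\oplus V_2\oplus V_3$, and $h$ is positive definite on each $V_i$;
\item $g+g^{-1}=2-\kappa^2$;
\item $|1-\lambda|>\kappa$ for every eigenvalue $\lambda\ne1$ of each $g_i$.
\end{enumerate}
It is {\em simple} if, in addition, the only $\HH$-linear maps commuting with all $g_i$ are the real scalars.
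\end{definition}

The sum in (1) need not be orthogonal. A $g_i$-invariant quaternionic line lies either in $V_i$ or in the fixed space $V_i^\bot$. So a negative or null line that is invariant under $g_i$ is fixed pointwise, and no such line is invariant under all three $g_i$. It follows that every invariant quaternionic subspace is non-degenerate, and the orthogonal projection onto it commutes with the $g_i$. Hence {\em a simple triple is irreducible}.

Fix distinct points $p_1,p_2,p_3\in\CC P^1$, and view $\CC P^2$ as the space of unordered pairs $\{x,y\}$ in $\CC P^1$. The pairs with $x=y$ form a conic $C$. The pairs containing $p_i$ form a line $A_i$, tangent to $C$ at a point $q_i$. Let
$$
Z=\CC P^2\setminus(C\cup A_1\cup A_2\cup A_3),\qquad \mathcal{B}=\pi_1(Z).
$$
This is the braid group on two strands of the thrice punctured sphere. It is generated by the half twist $\tau$ and the loops $\beta_i$ in which $x$ goes around $p_i$, with defining relations (see \cite[\S3]{EGO})
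\begin{equation}
\label{eq-braid}
\beta_1\beta_2\beta_3\tau^2=1,\qquad (\beta_i\tau)^2=(\tau\beta_i)^2,\qquad [\beta_k,\tau^{-1}\beta_j\tau]=1\quad (k<j).
\end{equation}
Here $\tau$ and $\beta_i$ are meridians of $C$ and $A_i$. Together they generate the local fundamental group at $q_i$, and $(\beta_i\tau)^2$ is the full twist of $x,y$ about $p_i$.

\begin{lemma}
\label{lem-braid}
Given an admissible triple, put $T=\kappa(1-g)^{-1}$.
\begin{enumerate}
\item $T$ lies in $Sp(V)$, and $T+T^{-1}=\kappa$. In particular $T^p=1$.
\item There is a representation $\rho:\mathcal{B}\to Sp(V)$ sending $\beta_1,\beta_2,\beta_3,\tau$ to $-g_1,g_2,g_3,T$.
\item The order of $(g_iT)^2$ divides the least common multiple of $2$, $p$ and the order of $g_i$.
\item If $h$ is indefinite, then for each $i$ there is a $T$-invariant negative line $\ell_i$ that is fixed pointwise by $g_i$.
\end{enumerate}
\end{lemma}

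\begin{proof}
We have $(1-g)(1-g^{-1})=\kappa^2$. So $T$ is defined, and its adjoint $\kappa(1-g^{-1})^{-1}$ is its inverse. Adding the two gives $T+T^{-1}=\kappa$, which proves (1). Also $(1-g)^2=-\kappa^2g$, so $gT^2=-1$. This is the first relation in \eqref{eq-braid}.

Put $e_i=(1-g_i)/\kappa$. Let $v\in V_k$ and $x=Tv$. Then
$$
v=\kappa^{-1}(1-g)x=e_1g_2g_3x+e_2g_3x+e_3x,
$$
and the three terms lie in $V_1,V_2,V_3$. Comparing components, starting from the last, gives $e_jx=0$ for $j>k$, and $e_kx=v$. The same argument applies to $g^{-1}=g_3^{-1}g_2^{-1}g_1^{-1}$ and $T^{-1}$. Thus
\begin{equation}
\label{eq-e}
e_iTe_i=e_i,\qquad e_jTe_k=e_kT^{-1}e_j=0\quad(k<j).
\end{equation}
Both products of $e_k$ with $T^{-1}e_jT$ therefore vanish, which gives the third relation. Next, \eqref{eq-e} and (1) give
\begin{equation}
\label{eq-gtg}
g_iTg_i=T-\kappa(Te_i-e_iT^{-1}).
\end{equation}
The commutator of $T$ with $Te_i-e_iT^{-1}$ is $(T^2+1)e_i-Te_i(T+T^{-1})=0$. This gives the second relation, and (2) follows.

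The subspace $W=V_i+TV_i$ is invariant under $g_i$ and $T$. The element $z=(g_iT)^2$ commutes with $T$, and $z=T^2-\kappa(Te_iT-e_i)$ by \eqref{eq-gtg}. So $z$ acts as $T^2$ on $V/W$, and for $v\in V_i$ we get $zv=T^2v-\kappa Tv+\kappa e_iv=-g_iv$. Hence $z$ is annihilated by the product of the minimal polynomials of $-g_i|_{V_i}$ and of $T^2$. An eigenvalue $-\lambda$ of $T^2=-g^{-1}$ has $|1-\lambda|=\kappa$, so by Definition~\ref{def-admissible}(3) this product has simple roots. This proves (3).

For $0\ne y\in V_i$ we have $(1-g_i)Ty=\kappa y$. The orthogonal projection of $Ty$ to $V_i$ is therefore $\kappa(1-g_i|_{V_i})^{-1}y$, which is shorter than $y$. It follows that $h(x+Ty,x+Ty)>0$ for $x,y\in V_i$ not both zero, so $W$ is positive definite. If $h$ is indefinite, then so is $W^\bot$. Since $T$ has finite order, it preserves a negative line in $W^\bot\subset V_i^\bot$. This proves (4).
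\end{proof}

\section{A Congruence for the Characteristic Number}

In this section we fix an admissible triple in $Sp(n,1)$, $n\ge2$, with its representation $\rho$ of $\mathcal{B}$. Let $S$ be a smooth projective surface and $\phi:S\to\CC P^2$ a holomorphic map of degree $d>0$. We assume that the pull-back of $\rho$ to $\phi^{-1}(Z)$ factors through a representation $\rho_S$ of $\pi_1(S)$.

\begin{theorem}
\label{thm-congruence}
The number $c(\rho_S)/d$ lies in $\frac1{100}+\frac15\ZZ$ if $p=5$, and in $\frac1{36}+\frac13\ZZ$ if $p=6$. In particular $c(\rho_S)\neq0$.
\end{theorem}

\begin{proof}
Let $L$ be the tautological quaternionic line bundle on $H^n_\HH$, regarded as a complex bundle of rank two. Over a totally geodesic ball it is the sum of the tautological complex line bundle and its conjugate, so the invariant form $\ch_2(L)$ restricts there to $\omega^2$. Hence $\alpha=\ch_2(L)$.

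Let $\chi$ be the character of $\mathcal{B}$ sending $\beta_1,\beta_2,\beta_3,\tau$ to $-1,1,1,\sqrt{-1}$. The complex representation $\rho'=\rho\otimes\chi$ sends $\beta_i$ to $g_i$ and $\tau$ to $\sqrt{-1}\,T$, and it acts on $H^n_\HH$ as $\rho$ does. Let $m_i$ be the order of $g_i$, and $N$ the order of $\rho'(\tau)$. Replacing $S$ by a desingularized branched cover multiplies $c(\rho_S)$ and $d$ by the same integer. So, adjoining finitely many roots to the function field, we may assume that $\chi$ is trivial on $\phi^{-1}(Z)$, and that local equations for $\phi^*A_i$ and $\phi^*C$ have roots of order $m_i$ and $N$. Then $\phi$ lifts locally to all the orbifold charts used below.

Give $\CC P^2\setminus\{q_1,q_2,q_3\}$ the orbifold structure with order $m_i$ along $A_i$ and $N$ along $C$. The representation $\rho'$ defines flat orbifold bundles with fibers $V$ and $H^n_\HH$. The second has local flat sections, given by fixed points of the finite local groups, and near $q_i$ by the line $\ell_i$ of Lemma~\ref{lem-braid}. Using a partition of unity and barycenters, we patch these to a continuous section $f$ that equals $\ell_i$ near $q_i$. Let $L'$ be the rank two sub-bundle of the flat vector bundle defined by $f$.

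At a point of $A_i$ the value of $f$ is a negative line invariant under a conjugate of $g_i$, so it is fixed pointwise. Thus the local groups along the lines act trivially on the fibers of $L'$. Near $q_i$ the bundle $L'$ is flat, with monodromy only around $C$. Therefore $L'$ comes from an orbifold bundle, also written $L'$, on all of $\CC P^2$, with orbifold structure only along the smooth conic $C$. The section $f\circ\phi$ extends continuously over $S$, and the pull-back of $L$ by this section is $\phi^*L'$. Hence
$$
c(\rho_S)=d\cdot\ch_2(L').
$$

Along $C$ the local group acts on $L'$ with the two distinct exponents $a_\pm=\frac14\pm\frac1p$. Extend the eigenspace splitting $L'=L_+\oplus L_-$ to a tubular neighborhood of $C$. There we can write $L_\pm=E_\pm\otimes\mathcal{O}(a_\pm C)$, where $E_\pm$ are ordinary line bundles. Away from $C$ the canonical section of $\mathcal{O}(a_\pm C)$ identifies $E_\pm$ with $L_\pm$. Gluing gives an ordinary topological bundle $E$ of rank two on $\CC P^2$, with
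$$
\ch(L')=\ch(E)+\sum_\pm\ch(E_\pm)\,(e^{a_\pm[C]}-1).
$$
The determinant of $L'$ is flat, so $c_1(E)=-\frac12[C]$. Since $C^2=4$, we get $c_1(E)^2=1$, and the degrees of $E_\pm$ on $C$ are $-1\pm l$ for an integer $l$. In degree four the formula reads
\begin{align*}
\ch_2(L')&=\Big(\frac12-c_2(E)\Big)+\Big(-\frac12+\frac{2l}{p}\Big)+2(a_+^2+a_-^2)\\
&=\frac14+\frac4{p^2}+\frac{2l}p-c_2(E).
\end{align*}
(With the opposite sign convention for exponents, $a_\pm$ and $c_1(E)$ change sign and the result is the same.) Finally $\frac14+\frac4{25}=\frac1{100}+\frac25$ and $\frac14+\frac19=\frac1{36}+\frac13$.
\end{proof}

\begin{lemma}
\label{lem-dense}
If the triple is simple and each $g_i$ has non-zero trace, then $\rho_S$ is Zariski dense.
\end{lemma}

\begin{proof}
The image of $\rho_S$ has finite index in $\rho(\mathcal{B})$, so it is enough to treat the Zariski closure of $\rho(\mathcal{B})$. A proper algebraic subgroup of $Sp(n,1)$ fixes a point of $H^n_\HH$ or of its boundary, or preserves a proper totally geodesic submanifold \cite[\S4.4]{CG}. The quaternionic span of such a point or submanifold is invariant, so it is all of $V$ by irreducibility. By the classification of totally geodesic submanifolds \cite[\S2.5]{CG}, the only remaining possibilities are $H^n_\RR$ and $H^n_\CC$.

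The restriction of $\alpha$ to $H^n_\RR$ is $O(n,1)$-invariant, hence zero. So the first case contradicts Theorem~\ref{thm-congruence}. An $H^n_\CC$ is the fixed set of an $\HH$-linear complex structure $J$ on $V$, determined up to sign. In this case $g_iJ=\pm Jg_i$. The minus sign would make $g_i$ conjugate to $-g_i$, hence of trace zero. So $J$ commutes with all $g_i$, contrary to simplicity.
\end{proof}

\section{Construction of Admissible Triples}

We begin in rank three, where each $g_i$ is a quaternionic reflection: it fixes $v_i^\bot$ for a positive vector $v_i$, and $g_iv_i=v_i\zeta_i$ with $\zeta_i\ne1$. An $\HH$-linear map that commutes with the $g_i$ sends $v_i$ to $v_ir_i$ for some $r_i\in\HH$. Evaluating it on $g_iv_j$ gives
\begin{equation}
\label{eq-commute}
r_i\zeta_i=\zeta_ir_i,\qquad r_i\,h(v_i,v_j)=h(v_i,v_j)\,r_j .
\end{equation}

Let $\mathfrak{o}$ be the ring generated by the binary octahedral group. It is an order in the Hamilton quaternions over $\QQ(\sqrt2)$, and it contains
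$$
u=\frac{1+i}{\sqrt2},\qquad x=\frac{-1+i+j+k}{2}-\bar u=\frac{1+\sqrt2}{2}(-1+i)+\frac{j+k}2 .
$$

\begin{lemma}
\label{lem-octahedral}
The Hermitian form on $\HH^3$ with matrix
$$
h=\begin{pmatrix}\sqrt2&x&\bar x\\ \bar x&\sqrt2&x\\ x&\bar x&\sqrt2\end{pmatrix}
$$
has signature $(2,1)$, and its conjugate under $\sqrt2\mapsto-\sqrt2$ is definite. For $p=6$ it admits a simple triple of reflections of order four with entries in $\mathfrak{o}$.
\end{lemma}

\begin{proof}
The entries of $h$ commute with each other, $|x|^2=2+\sqrt2$, and $x^3+\bar x^3=5+4\sqrt2$. So the leading principal minors, computed over the field $\RR(x)$, are $\sqrt2,-\sqrt2,-1$. This gives both signatures.

Let $v_1,v_2,v_3$ be the standard basis and put $g_l(y)=y-v_l\,\bar u\,h(v_l,y)$. These are reflections with $\zeta_l=1-\sqrt2\,\bar u=i$. Since $\kappa=1$, conditions (1) and (3) of Definition~\ref{def-admissible} hold. The map $g_l$ replaces the coordinate $y_l$ by $-\bar u(xy_{l+1}+\bar xy_{l+2}+\bar uy_l)$, with indices modulo $3$. Hence $g=R^3$, where
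$$
R(y_1,y_2,y_3)=\big(-\bar u(xy_1+\bar xy_2+\bar uy_3),\,y_1,\,y_2\big).
$$
This is a companion matrix. Its characteristic polynomial, at a real number $s$, is $|us^3+xs^2+\bar xs+\bar u|^2$, which is palindromic. In terms of the Euclidean inner product on $\HH$, the coefficients of $s^5,s^4,s^3$ are
$$
2\langle u,x\rangle=0,\qquad |x|^2+2\langle u,\bar x\rangle=0,\qquad 2\langle u,\bar u\rangle+2\langle x,\bar x\rangle=-1 .
$$
So $R^6-R^3+1=0$, which is condition (2).

In \eqref{eq-commute} the $r_l$ are complex numbers and $r_lx=xr_{l+1}$. As $x$ lies neither in $\CC$ nor in $j\CC$, they are real and equal. So the triple is simple.
\end{proof}

{\em For the rest of this section $p=5$, and all triples satisfy}
\begin{equation}
\label{eq-orders}
g_1^4=g_2^4=g_3^5=1 .
\end{equation}
Since $\kappa=2\sin(\pi/10)$, condition (3) of Definition~\ref{def-admissible} is now automatic, and condition (2) says that $g+g^{-1}=2\cos(\pi/5)$. Put $\zeta=e^{2\pi i/5}$.

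\begin{lemma}
\label{lem-rank-three}
There are simple triples $\sigma_+$ in $Sp(2,1)$ and $\sigma_-$ in $Sp(3)$ consisting of reflections with $\zeta_1^2=\zeta_2^2=-1$ and $\zeta_3=\bar\zeta$.
\end{lemma}

\begin{proof}
For $\sigma_\pm$ put $t=1\pm2\sin\frac\pi5\sin\frac\pi{10}=1\pm0.363\ldots$. For both signs $0<\sqrt5/(2t)<2$. So there are non-commuting unit imaginary quaternions $\zeta_1,\zeta_2$ with $1+\re(\zeta_1\zeta_2)=\sqrt5/(2t)$. Let $W$ have a basis of unit vectors $v_1,v_2$ with $h(v_1,v_2)=\sqrt t$. It has signature $(1,1)$ if $t>1$, and is positive definite if $t<1$. The reflections in $v_1,v_2$ are
$$
g_1=\begin{pmatrix}\zeta_1&(\zeta_1-1)\sqrt t\\0&1\end{pmatrix},\qquad
g_2=\begin{pmatrix}1&0\\(\zeta_2-1)\sqrt t&\zeta_2\end{pmatrix}.
$$
The product $w=g_1g_2$ has trace $2t(1+\re(\zeta_1\zeta_2))=\sqrt5=2\cos\frac{\pi}5+2\cos\frac{2\pi}5$. Since $g_1^{-1}-g_2$ is $\mathrm{diag}(\bar\zeta_1-1,1-\zeta_2)$ times the matrix of $h$, we have
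$$
\det(1-w)=4(1-t)^2=\big(2-2\cos\tfrac{\pi}5\big)\big(2-2\cos\tfrac{2\pi}5\big).
$$
The characteristic polynomial of $w$ is palindromic of degree four, so these two numbers determine it. Therefore $W=\ell\oplus\ell'$ is an orthogonal sum of $w$-invariant lines, with eigenvalues $e^{\pm\pi i/5}$ on $\ell$ and $\zeta^{\pm1}$ on $\ell'$.

We claim that $\ell'$ is positive. Only $t>1$ needs proof. Take $y\in v_2^\bot$ with $h(y,y)=-1$. Then $|h(v_1,y)|^2=t-1$, so $\re h(y,wy)=\re h(y,g_1y)=-t<-1$. If $\ell'$ were negative, and $r\geq 0$ were the square length of the $\ell$-component of $y$, this number would be $r\cos\frac\pi5-(1+r)\cos\frac{2\pi}5>-1$. This proves the claim.

Choose a unit vector $e\in\ell'$ with $we=e\zeta$. Let $V=W\oplus e'\HH$, where $e'$ is a positive unit vector orthogonal to $W$ and fixed by $g_1,g_2$. Put
$$
s=1-\kappa^2/|1-\zeta|^2\in(0,1),\qquad v_3=e\sqrt s+e'\sqrt{1-s},\qquad \zeta_3=\bar\zeta .
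$$
On $\ell$ we have $g=w$. On the span of $e,e'$ the map $g=wg_3$ is given by a $2\times2$ matrix with complex entries. As such it has determinant $1$ and trace $\zeta+\bar\zeta+s|1-\zeta|^2=2-\kappa^2$. So the triple is admissible.

In \eqref{eq-commute} the quaternion $r_1=r_2$ commutes with $\zeta_1$ and $\zeta_2$, so it is real. As $v_3$ is not orthogonal to $W$, also $r_3=r_1$. So the triple is simple.
\end{proof}

Let $\delta$ be the admissible triple in $Sp(2)$ in which $g_3=1$ and $g_1,g_2$ are reflections of $\RR^2$ in lines meeting at the angle $\pi/10$. It is irreducible, and its commutant is $\HH$. We say that a triple has {\em type} $(a,b)$ if each $g_i$ has the same eigenvalues as on $\sigma_-^{\oplus a}\oplus\delta^{\oplus b}$. Then $V$ has quaternionic dimension $3a+2b$, and the diagonal forms over $\HH$ are
\begin{equation}
\label{eq-type}
\begin{gathered}
g_1,g_2\sim(i^{[a]},\,(-1)^{[b]},\,1^{[2a+b]}),\qquad g_3\sim(\zeta^{[a]},\,1^{[2a+2b]}),\\
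g\sim\big((e^{\pi i/5})^{[3a+2b]}\big),
\end{gathered}
\end{equation}
where brackets denote multiplicities.

To deform triples we view them as representations of the co-compact Fuchsian group
$$
\Pi=\langle\gamma_1,\dots,\gamma_4\mid\gamma_1^4=\gamma_2^4=\gamma_3^5=\gamma_4^{10}=\gamma_1\gamma_2\gamma_3\gamma_4=1\rangle .
$$
A small deformation does not change the conjugacy classes of the images of the $\gamma_i$, so it preserves admissibility and type. The real cohomology of $\Pi$ satisfies Poincar\'e duality in dimension two. If $M$ is a self-dual module without invariants, then $H^2(\Pi,M)=0$ and
\begin{equation}
\label{eq-euler}
\dim H^1(\Pi,M)=2\dim M-\sum_{i=1}^4\dim M^{\gamma_i}.
\end{equation}
We apply this to $M=\Hom_\HH(V,V')$, for non-isomorphic irreducible triples of types $(a,b)$ and $(a',b')$. A diagonal entry with multiplicities $m,m'$ contributes $4mm'$ to $\dim_\RR M^{\gamma_i}$ if it is real, and $2mm'$ otherwise. So \eqref{eq-type} gives
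\begin{equation}
\label{eq-ext}
\dim_\RR H^1(\Pi,\Hom_\HH(V,V'))=4(ab'+a'b-2bb').
\end{equation}
In the same way, using $\dim Sp(m)=2m^2+m$ and $\dim U(m)=m^2$, a simple triple of type $(a,b)$ has
\begin{equation}
\label{eq-moduli}
\dim_\RR H^1(\Pi,\mathfrak{sp}(V))=4ab-4b^2-2b .
\end{equation}

Now let $\sigma=\sigma_0\oplus\dots\oplus\sigma_k$, $k\ge1$, be an orthogonal sum of pairwise non-isomorphic irreducible admissible triples, on $V=V^0\oplus\dots\oplus V^k$ of signature $(n,1)$. Assume that $\sigma_1,\dots,\sigma_k$ are simple. Put $\mathfrak{g}=\mathfrak{sp}(V)$ and
$$
N_j=H^1(\Pi,\Hom_\HH(V^0,V^j))\subset H^1(\Pi,\mathfrak{g}),\qquad 1\le j\le k.
$$
The Killing form and the cup product define a symplectic form $\Omega$ on $H^1(\Pi,\mathfrak{g})$, for which the $N_j$ are symplectic and mutually orthogonal. The commutant of $\sigma_0$ is a division algebra, and $\mathfrak{z}=H^0(\Pi,\mathfrak{g})$ consists of its skew-adjoint elements. Under the duality $H^2(\Pi,\mathfrak{g})=\mathfrak{z}^*$, the bracket of two classes of degree one is given by
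\begin{equation}
\label{eq-moment}
\langle[\xi,\eta],z\rangle=\Omega([z,\xi],\eta),\qquad z\in\mathfrak{z}.
\end{equation}

\begin{lemma}
\label{lem-gluing}
Suppose that $[\xi,\xi]=0$ for some $\xi=\xi_1+\dots+\xi_k$ with $0\ne\xi_j\in N_j$. Then there is a real analytic curve $\sigma(t)$ of admissible triples with $\sigma(0)=\sigma$, which are simple for small $t\ne0$.
\end{lemma}

\begin{proof}
Near $\sigma$, the space $\Hom(\Pi,Sp(V))$ is the fiber over $1$ of the multiplication map on a product of four conjugacy classes. The differential of this map has kernel $Z^1(\Pi,\mathfrak{g})$ and cokernel $H^2(\Pi,\mathfrak{g})$. By the implicit function theorem the fiber is locally the zero set of an analytic map $\Psi:Z^1\to H^2$. Its leading term is the usual obstruction $\frac12[\eta,\eta]$, see \cite{Go,GM}.

A non-zero $z\in\mathfrak{z}$ acts invertibly on $N_1$, so $z\mapsto[z,\xi]$ is injective. By \eqref{eq-moment}, the map $\eta\mapsto[\xi,\eta]$ is onto $H^2$. Represent $\xi$ by a cocycle, and apply the implicit function theorem to $t^{-2}\Psi(t\eta)$ at $(t,\eta)=(0,\xi)$. We get an analytic curve $\sigma(t)$ with tangent $\xi$.

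Suppose $\sigma(t_l)$ is not simple for a sequence of non-zero $t_l\to0$. Then there are $\HH$-linear maps $P_l$ of trace zero and norm one commuting with $\sigma(t_l)$. We may assume that they converge to a map $P$, which commutes with $\sigma$. So $P$ is block diagonal, with $P|_{V^0}$ in the commutant of $\sigma_0$ and $P|_{V^j}=r_j\in\RR$ for $j\ge1$. For $\gamma\in\Pi$ we have
$$
t_l^{-1}\big(P_l-\sigma(\gamma)P_l\,\sigma(\gamma)^{-1}\big)\longrightarrow[\xi(\gamma),P].
$$
Thus $[\xi,P]$ is a limit of coboundaries, hence a coboundary. It follows that $\xi_j\circ(P|_{V^0}-r_j)=0$ in $N_j$. Since $\xi_j\ne0$, we get $P|_{V^0}=r_j$ for all $j$. So $P$ is a real scalar of trace zero and norm one, which is absurd.
\end{proof}

\begin{lemma}
\label{lem-types}
If $a\ge2b\ge2$, then $\sigma_+\oplus\sigma_-^{\oplus(a-1)}\oplus\delta^{\oplus b}$ is a limit of simple triples in $Sp(3a+2b-1,1)$.
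\end{lemma}

\begin{proof}
Suppose first that $\sigma_0=\delta$. Then the $N_j$ are quaternionic vector spaces, and $Q(\xi)=[\xi,\xi]$ is an $Sp(1)$-equivariant quadratic map to $\mathfrak{z}^*\cong\RR^3$. By \eqref{eq-moment} it is additive over orthogonal quaternionic subspaces. It is not identically zero on any non-zero symplectic quaternionic subspace, so by equivariance it maps such a subspace onto $\RR^3$. Given two such subspaces that are orthogonal, we can therefore find a zero of $Q$ with a non-zero component in each.

To obtain type $(2,1)$, take $\sigma_0=\delta$, $\sigma_1=\sigma_+$ and $\sigma_2=\sigma_-$. The last two are not isomorphic, since $\sigma_+$ preserves no negative line and so has unbounded image. By \eqref{eq-ext} both $N_1$ and $N_2$ are non-zero, and Lemma~\ref{lem-gluing} applies.

Now let $k=1$, and let $\sigma_1$ be a simple indefinite triple of type $(a,b)$ with $b\ge1$. If $\sigma_0=\sigma_-$, then $\mathfrak{z}=0$ and $\dim N_1=4b>0$. Lemma~\ref{lem-gluing} gives type $(a+1,b)$.

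If $\sigma_0=\delta$ and $a\ge2b+2$, then $N_1$ has quaternionic dimension $a-2b\ge2$. A vector with $Q\ne0$ spans a symplectic quaternionic line, whose orthogonal complement in $N_1$ is non-zero and symplectic. So $Q$ has a non-trivial zero, and we get type $(a,b+1)$. These steps reach all pairs with $a\ge2b\ge2$, by arbitrarily small deformations.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

Let $Y$ be the blow-up of $\CC P^1\times\CC P^1$ at the three points $(p_i,p_i)$, with exceptional curves $E_i$, and let $\iota$ exchange the factors. Then $Y$ is the moduli space of stable rational curves with five marked points $(t_1,\dots,t_5)=(p_1,p_2,p_3,x,y)$. Its boundary is a normal crossing divisor with ten components $D_{rs}=\{t_r=t_s\}$, and $E_i=D_{jk}$ for $\{i,j,k\}=\{1,2,3\}$. The natural map $Y/\iota\to\CC P^2$ is an isomorphism over $Z$, and $(\beta_i\tau)^2$ is a meridian of $E_i$.

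Take the weights $\mu=\frac1{20}(9,9,10,6,6)$. The numbers $(1-\mu_r-\mu_s)^{-1}$ are
$$
\begin{array}{c|c|c|c|c}
D_{14},D_{15},D_{24},D_{25}&D_{34},D_{35}&E_1,E_2&E_3&D_{45}\\ \hline
4&5&20&10&5/2
\end{array}
$$
They are positive, and are integers except for a half-integer at a pair of equal weights. Under this condition the theorem of Deligne and Mostow \cite{DM,Mo} gives a co-compact lattice $\Lambda\subset PU(2,1)$ with $\Lambda\backslash B^2=Y/\iota$. The map $B^2\to Y/\iota$ is unramified over $Z$. Its ramification indices along the boundary are those in the table, except that the index is $5$ over the image of $D_{45}$. The resulting surjection $\mathcal{B}\to\Lambda$ is the projective monodromy of the integrals $\int\prod_r(t-t_r)^{-\mu_r}dt$. Since $B^2$ is simply connected, its kernel is normally generated by
$$
\beta_1^4,\quad\beta_2^4,\quad\beta_3^5,\quad\tau^5,\quad(\beta_1\tau)^{40},\quad(\beta_2\tau)^{40},\quad(\beta_3\tau)^{20}.
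$$
By Lemma~\ref{lem-braid}, {\em every admissible triple with $p=5$ that satisfies \eqref{eq-orders} defines a representation of $\Lambda$.}

Let $\Gamma$ be a torsion-free normal subgroup of finite index in the preimage of $\Lambda$ in $SU(2,1)$. We identify it with its image in $\Lambda$, of index $d$. Then $X=\Gamma\backslash B^2$ maps to $\CC P^2$ with degree $d$. By the ramification formula, $K_X$ is the pull-back of a rational class on $Y/\iota$, whose pull-back to $Y$ is
$$
K_Y+\sum_{r<s}(\mu_r+\mu_s)D_{rs}=\frac3{20}\,(6H-E_1-E_2-2E_3).
$$
Here $H$ is the sum of the two rulings, and we have used $K_Y=-2H+\sum E_i$, $D_{i4}+D_{i5}=H-2E_i$ and $D_{45}=H-\sum E_i$. Since $H^2=2$ and $E_i^2=-1$,
$$
v(X)=\frac{K_X^2}9=\frac d2\cdot\frac{72-1-1-4}{400}=\frac{33}{400}\,d .
$$

Let $\rho:\Gamma\to Sp(n,1)$ come from any indefinite triple as above. Theorem~\ref{thm-congruence} and the inequality \eqref{eq-mw} give
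$$
c(\rho)/d\in\tfrac1{100}+\tfrac15\ZZ,\qquad|c(\rho)|/d\le\tfrac{33}{400}.
$$
The only solution is $c(\rho)=d/100=\frac4{33}v(X)$. Now take the triple $\sigma_+$, or a simple triple from Lemma~\ref{lem-types}. By \eqref{eq-type} the $g_i$ have positive trace, so $\rho$ is Zariski dense by Lemma~\ref{lem-dense}. This proves (1).

At a simple triple $H^2(\Pi,\mathfrak{g})=0$, so the simple triples of type $(a,b)$ in $Sp(n,1)$ form a manifold. Each generates a Zariski dense group, because $T=T^6=-g^{-3}$. Hence $Sp(n,1)/\{\pm1\}$ acts freely and properly on this manifold, and the quotient has the dimension \eqref{eq-moduli}. Suppose two such triples give the same representation of $\Gamma$. Since $\Gamma$ is normal and has Zariski dense image, the representations of $\Lambda$ differ by signs. The traces of the $g_i$ then show that the triples are equal. This proves (2).

For (3) we add one more summand. In the integrals above keep all five points finite, and move only $x=t_4$. By \cite{DM}, the monodromy of $x$ around $t_r$ is a complex reflection of $\CC^3$ with non-trivial eigenvalue $e^{-2\pi i(\mu_r+\mu_4)}$, and the monodromy along a large circle is the scalar $e^{-2\pi i\mu_4}$. So the product of the reflections at $p_1,p_2,p_3$ is semisimple, with eigenvalues $e^{-2\pi i\mu_4}$ (twice) and $e^{2\pi i\mu_4}$.

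Apply the Galois automorphism that raises $20$-th roots of unity to the seventh power. The weights become $\frac1{20}(3,3,10,2,2)$. Their sum is $1$, so the invariant Hermitian form is definite \cite[\S2]{DM}. We obtain a triple $\sigma_0$ in $U(3)\subset Sp(3)$. It is admissible: condition (2) holds by the eigenvalues just found, and the three lines $V_i$ span $V$ because $1-g$ is invertible. On the dual of $\CC^3$ the exponents of $\gamma_1,\dots,\gamma_4$ are
$$
(\tfrac14,0,0),\qquad(\tfrac14,0,0),\qquad(\tfrac35,0,0),\qquad(\tfrac1{10},\tfrac9{10},\tfrac9{10}).
$$
The group $\Lambda$ is generated by the $\beta_i$, because $\tau=(\tau^2)^3$ in $\Lambda$. So the representation of $\Lambda$ defined by $\sigma_0$ is, projectively, a Galois conjugate of the inclusion in $PU(2,1)$. Hence it is faithful, and irreducible on $\CC^3$. It is not isomorphic to its complex conjugate, so $\sigma_0$ is irreducible over $\HH$ with commutant $\CC$.

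For a second triple on $V'$ we have $\Hom_\HH(V^0,V')=M$, where $M=\Hom_\CC(\CC^3,V')$. By \eqref{eq-moment}, the map $\xi\mapsto[\xi,\xi]$ is a fixed non-zero multiple of the Hermitian intersection form on $H^1(\Pi,M)$. When $M$ is unitary without invariants, the Hodge decomposition and Riemann--Roch on $\CC P^1$ give the signature of this form by the Chevalley--Weil formula. With one universal choice of sign, its positive index is $\epsilon-\dim_\CC M$, where $\epsilon$ is the sum of the exponents of $\gamma_1,\dots,\gamma_4$ on $M$, taken in $[0,1)$. From \eqref{eq-type} and \eqref{eq-euler} we find
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
V'&\dim_\CC M&\epsilon&\dim_\CC H^1&\text{signature}\\ \hline
\delta&12&4+4+\frac{12}5+\frac{18}5=14&2&(2,0)\\
\sigma_-&18&\frac72+\frac72+\frac{28}5+\frac{27}5=18&1&(0,1)
\end{array}
$$
So the form is indefinite when $V'$ is the direct sum in Lemma~\ref{lem-types}. Since $H^0$ and $H^2$ vanish, $H^1$ and its form vary continuously, and the form is still indefinite for a nearby simple triple $\sigma_1$. It then has a non-zero null vector.

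Lemma~\ref{lem-gluing} gives an analytic curve of representations $\rho_t$ of $\Lambda$ in $Sp(3a+2b+2,1)$, starting at the faithful representation defined by $\sigma_0\oplus\sigma_1$. For small $t\ne0$ the triples are simple, with positive traces, so $\rho_t|_\Gamma$ has the properties in (1). For each $\gamma\ne1$ in $\Lambda$, the set of $t$ with $\rho_t(\gamma)=1$ is discrete. Hence $\rho_t$ is faithful for all but countably many $t$. Every $n\ge24$ is of the form $3a+2b+2$ with $a\ge2b\ge2$. This proves (3). \qed

\begin{remark}
These representations have non-discrete image. Take $v\ne0$ with $g_1v=vi$. By \eqref{eq-e} we have $g_1Tv=Tv-\kappa v$, so the complex span of $v$ and $Tv$ is invariant under $g_1$ and $T$. On its projective line they act as non-commuting rotations of orders $4$ and $5$, and so generate an infinite group. But by Lemma~\ref{lem-braid} they have a common fixed point in $H^n_\HH$.
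\end{remark}

\section{Proof of Theorem~\ref{thm-discrete}}

Take $p=6$ and the triple of Lemma~\ref{lem-octahedral}. The isometries of $h$ in $GL(3,\mathfrak{o})$ form an arithmetic lattice in $Sp(2,1)$, which is co-compact because the conjugate form is definite. This lattice contains the $g_i$ and $T=1-g^{-1}$, hence all of $\rho(\mathcal{B})$. Let $\Delta$ be a torsion-free normal subgroup of finite index in it.

Let $Y^\circ\subset Y$ be the complement of the boundary, a double cover of $Z$. The meridians of the boundary components map to conjugates of $\beta_i$, $\tau^2$ and $(\beta_i\tau)^2$. Their images under $\rho$ have finite order by Lemma~\ref{lem-braid}. As the boundary has normal crossings, all local monodromy groups are finite, and so meet $\Delta$ trivially.

Take the finite cover of $Y^\circ$ defined by the preimage of $\Delta$, and let $S$ be a desingularization of the normalization of $Y$ in this cover. The pull-back of $\rho$ has trivial local monodromy on $S$, so it defines $\rho_S:\pi_1(S)\to\Delta$. By Theorem~\ref{thm-congruence} we have $c(\rho_S)\ne0$. Each $g_i$ has trace $4$, so $\rho_S$ is Zariski dense by Lemma~\ref{lem-dense}.

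Let $f:S\to\Delta\backslash H^2_\HH$ be the harmonic map that induces $\rho_S$. Since $f^*\alpha\ne0$, it has rank four somewhere. By \cite[Theorem 6.1]{CT} it lifts to a horizontal holomorphic map $F:S\to\Delta\backslash D^2$. This map is an immersion wherever $f$ has rank four, hence on a Zariski open set. \qed

\end{document}
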